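\documentclass[a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prp}[thrm]{Proposition}
\newtheorem{crll}[thrm]{Corollary}
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\cpb}[2]{\{\!|#1,#2|\!\}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\tp}{\widetilde\partial}
\newcommand{\parder}[2]{\frac{\partial #1}{\partial #2}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\textbf{A short proof of the multiform and $r$-matrix structure\\ of the AKNS hierarchy}}
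\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caudrelier and Stoppato proved three theorems on the Ablowitz-Kaup-Newell-Segur (AKNS) hierarchy: $(i)$ all its flows derive from one Lagrangian multiform; $(ii)$ its Lax form obeys the rational $r$-matrix algebra for the associated multi-time Poisson bracket; $(iii)$ its zero curvature equations are multiform Hamilton equations. Each was obtained by a separate long computation. We deduce all three from one elementary lemma on infinitesimal conjugations of the Lax series. No bracket is computed entry by entry, and the closure relation follows from homogeneity, without the Yang-Baxter equation.
\end{abstract}

\section{Introduction}

Flaschka, Newell and Ratiu \cite{FNR} wrote the AKNS hierarchy \cite{AKNS} as a family of Lax equations in a loop algebra, with all the times $x^0,x^1,x^2,\dots$ on the same footing. The classical $r$-matrix formalism \cite{Skl,STS}, in its usual form, singles out one of them. Avan and Caudrelier \cite{AC} showed that every choice leads to the same $r$-matrix, and Caudrelier and Stoppato \cite{CS1} found a covariant bracket that handles two times together. In \cite{CS2} they attached a multi-time Poisson bracket and a Hamiltonian multiform to a Lagrangian multiform in the sense of Lobb and Nijhoff \cite{LN}. In \cite{CS3} they carried out this programme for the entire AKNS hierarchy.

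The three theorems of \cite{CS3} have independent proofs, given in its Appendices B.1, B.5 and B.6. The first expands $\delta d\Lag$ in three spectral parameters, and then checks $d\Lag=0$ by a cancellation of cubic terms. The second tabulates the brackets of the matrix entries for each time and resums them. The third differentiates the Hamiltonian in Darboux coordinates and collects matrix components. Later work has greatly widened the Lagrangian theory. Caudrelier, Stoppato and Vicedo \cite{CSV2} treat a large class of ultralocal hierarchies, and derive the closure relation from the classical Yang-Baxter equation. Another route is to factorise $d\Lag$ as a double zero, as in \cite{CDS} for one-forms and in \cite{NZZ} for the Landau-Lifshitz hierarchy.

None of these computations is needed for the theorems of \cite{CS3}. Let $Q$ be the Lax series, $Q^{(k)}$ the Lax matrices, and $\omega_k$, $H_{jk}$ the coefficients of the symplectic and Hamiltonian multiforms. If a vector field $v$ acts by $vQ=[Q,Y]$, where $Y$ has only negative powers of the spectral parameter, then (Lemma \ref{key})
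\[
v\ip\omega_k=\pair{Y}{\delta Q^{(k)}}\,,\qquad vH_{jk}=\pair{Y}{[Q^{(j)},Q^{(k)}]}\,.
\]
From these two identities we obtain the following results.
\begin{enumerate}
\item Together they show that the first variation of the Lagrangian is the curvature of the Lax form. This gives the multiform Euler-Lagrange equations, and Euler's identity then gives the closure relation (Theorem \ref{thmLag}, which contains \cite[Theorem 3.1]{CS3}).
\item The first says that the Lax form is a moment map for all times at once. The $r$-matrix structure is then a partial fraction decomposition (Theorem \ref{thmR}, which is \cite[Theorem 4.6]{CS3}).
\item The second turns the multiform Hamilton equations into the zero curvature equations (Theorem \ref{thmHam}, which is \cite[Theorem 5.3]{CS3}).
\end{enumerate}
We take the definitions from \cite{CS2,CS3}, but use no result of these papers. We also prove that the Lax and zero curvature equations are equivalent, for which \cite{CS3} refers to \cite{AC,Newell}.

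The ingredients have a history. The first identity is the classical moment map property of the Kostant-Kirillov form (see \cite[Section 3.3]{BBT}), and a remark in \cite{CS3} already identifies $\omega_k$ with that form. Lagrangians written with dressing matrices go back to Zakharov and Mikhailov \cite{ZM} and Dickey \cite{Dickey90}, and were extended to multiforms in \cite{SNC}. The closest precedent for our argument is \cite[Section 3]{CSV1}, which treats two times and simple poles. There the first variation is expressed through $\delta\phi\,\phi^{-1}$, and the Hamiltonian vector fields are left translations of $\phi$. Our proof of closure is an algebraic version of a remark of Suris and Vermeeren \cite{SV}: on solutions $d\Lag$ is constant, and the constant can be read off from the trivial solution. What we add is the reduction of all three theorems, for the whole hierarchy, to the one lemma above.

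Section \ref{secAlg} sets up the notation and proves the lemma. Sections \ref{secLag}, \ref{secR} and \ref{secHam} prove the three theorems. Section \ref{secEx} shows how the nonlinear Schr\"odinger system appears, and Section \ref{secEnd} concludes. Two products of $2\times2$ matrices are written out in Appendix \ref{appEF}.

\section{Algebraic setting of the AKNS hierarchy}\label{secAlg}

\subsection{Fields and Lax matrices}

Let $\Alg$ be the algebra of complex polynomials in fields $e_m,f_m$, $m\ge1$, and their derivatives with respect to the times $x^k$, $k\ge 0$. We write $\partial_k$ for the total derivatives, and $\delta$ and $d=\sum_k dx^k\wedge\partial_k$ for the differentials of the variational bicomplex \cite{Dickey03}. A vertical vector field is a derivation $v$ of $\Alg$, with $v\ip\delta g=vg$. The one that acts on $\Alg$ as $\partial_k$ is denoted by $\tp_k$. An equation between forms means equality of their coefficients, and a system of equations includes its differential consequences.

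As in \cite{FNR,CS3}, put $e=\sum_{m\ge1}e_mz^{-m}$, $f=\sum_{m\ge1}f_mz^{-m}$, $s=\sqrt{2i-ef}$, $Q_0=-i\sigma_3$ and
\begin{equation}\label{defQ}
\phi=\frac1{\sqrt{2i}}\begin{pmatrix}s&e\\-f&s\end{pmatrix}=\mathbb I+O(z^{-1})\,,\qquad
Q=\phi Q_0\phi^{-1}=\sum_{m\ge0}Q_mz^{-m}=\begin{pmatrix}a&b\\c&-a\end{pmatrix}.
\end{equation}
Thus $\Tr Q^2=-2$. The coefficients $b_m,c_m$, $m\ge1$, of $b$ and $c$ can be used as coordinates in place of $e_m,f_m$ (Appendix \ref{appEF}).

Let $\cL$ be the algebra of Laurent series in $z^{-1}$ whose coefficients are $2\times2$ matrices over $\Alg$. It splits as $\cL_+\oplus\cL_-$, into polynomials in $z$ and series with only negative powers, and we write $X=X_++X_-$. Let $\pair XY$ be the coefficient of $z^{-1}$ in $\Tr XY$. This pairing is symmetric, and we use without comment the rules
\[
\pair{X}{[Y,Z]}=\pair{[X,Y]}{Z}\,,\qquad \pair{X_+}{Y_+}=\pair{X_-}{Y_-}=0\,.
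\]
They also hold when one argument is a series of $1$-forms.

The Lax matrices are $Q^{(k)}=(z^kQ)_+$, and we put $N_k=(z^kQ)_-$. The hierarchy is the system $E_k=0$, and the zero curvature equations are $F_{jk}=0$, where
\[
E_k=\partial_kQ-[Q^{(k)},Q]\,,\qquad F_{jk}=\partial_jQ^{(k)}-\partial_kQ^{(j)}-[Q^{(j)},Q^{(k)}]\,.
\]
Expanding $[N_j,N_k]_+=0$ with $N_k=z^kQ-Q^{(k)}$ gives the standard identity
\begin{equation}\label{split}
\big([Q^{(j)},z^kQ]+[z^jQ,Q^{(k)}]\big)_+=[Q^{(j)},Q^{(k)}]\,,
\end{equation}
and therefore
\begin{equation}\label{FE}
F_{jk}=(z^kE_j-z^jE_k)_+\,.
\end{equation}

To pass to generating series, we use $D_\mu=\sum_{k\ge0}\mu^{-k-1}\partial_k$ and the formula
\begin{equation}\label{gen}
\frac{Q(\lambda)-Q(\mu)}{\lambda-\mu}=-\sum_{j\ge0}\lambda^{-j-1}N_j(\mu)\,,
\end{equation}
which is a geometric sum for each term $Q_mz^{-m}$. Since $[Q^{(k)},Q]=[Q,N_k]$, it shows that the hierarchy can be written as
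\begin{equation}\label{AKNS}
D_\mu Q(\lambda)=\frac{[Q(\mu),Q(\lambda)]}{\mu-\lambda}\,.
\end{equation}

\subsection{Infinitesimal conjugations}

The series $\eta=\delta\phi\,\phi^{-1}$ has only negative powers of $z$, and $\delta Q=[\eta,Q]$. Define
\begin{equation}\label{defs}
\theta_k=\pair{z^kQ_0}{\phi^{-1}\delta\phi}\,,\qquad
\omega_k=\delta\theta_k=-\pair{z^kQ}{\eta\wedge\eta}\,,\qquad
H_{jk}=\pair{Q^{(j)}}{z^kQ}\,.
\end{equation}
By Appendix \ref{appEF}, $\omega_k=\sum_{m=1}^k\delta f_m\wedge\delta e_{k+1-m}$. Hence, for any vertical vector field $v$,
\begin{equation}\label{darboux}
v\ip\omega_k=\sum_{m=1}^k\big(v(f_m)\,\delta e_{k+1-m}-v(e_m)\,\delta f_{k+1-m}\big)\,.
\end{equation}

\begin{lmm}\label{key}
For every $Y\in\cL_-$ there is a vertical vector field $\xi_Y$ with $\xi_YQ=[Q,Y]$. If a vertical vector field $v$ satisfies $vQ=[Q,Y]$ with $Y\in\cL_-$, then
\begin{gather}
v\ip\omega_k=\pair{\eta}{vQ^{(k)}}=\pair{Y}{\delta Q^{(k)}}\,,\label{key1}\\
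vH_{jk}=\pair{Y}{[Q^{(j)},Q^{(k)}]}\,.\label{key2}
\end{gather}
Every $v$ is of this kind, with $Y=-v\ip\eta$. In particular $\delta H_{jk}=-\pair{\eta}{[Q^{(j)},Q^{(k)}]}$.
\end{lmm}

\begin{proof}
Define $\xi_Y$ on the coordinates $b_m,c_m$ by the off-diagonal entries of $[Q,Y]\in\cL_-$. Both $\xi_YQ$ and $[Q,Y]$ are traceless and orthogonal to $Q$ under the trace. Their difference is thus of the form $\gamma\sigma_3$ with $a\gamma=0$, and it vanishes because $a=-i+O(z^{-1})$.

For any $v$, contracting $\delta Q=[\eta,Q]$ gives $vQ=[v\ip\eta,Q]$, so $Y=-v\ip\eta$ is always a possible choice. For this or any other choice of $Y$,
\[
v\ip\omega_k=-\pair{z^kQ}{[v\ip\eta,\eta]}=\pair{\eta}{z^kvQ}=\pair{\eta}{[z^kQ,Y]}=\pair{Y}{z^k\delta Q}\,.
\]
This is \eqref{key1}, since $\eta$ and $Y$ pair only with polynomial parts. Next,
\[
vH_{jk}=\pair{z^jvQ}{N_k}+\pair{Q^{(j)}}{z^kvQ}=\pair{Y}{[N_k,z^jQ]+[Q^{(j)},z^kQ]}\,.
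\]
As $[N_k,z^jQ]=[z^jQ,Q^{(k)}]$, identity \eqref{split} gives \eqref{key2}.
\end{proof}

\section{Lagrangian and symplectic multiforms}\label{secLag}

\subsection{Lagrangian multiform}

The two-form of \cite{CS3} is $\Lag=\sum_{j<k}L_{jk}\,dx^j\wedge dx^k$, where $L_{jk}$ is the coefficient of $\lambda^{-j-1}\mu^{-k-1}$ in the antisymmetric series
\begin{equation}\label{defLag}
\Lag(\lambda,\mu)=\Tr\big(\phi(\mu)^{-1}D_\lambda\phi(\mu)Q_0-\phi(\lambda)^{-1}D_\mu\phi(\lambda)Q_0\big)+\frac12\Tr\frac{(Q(\lambda)-Q(\mu))^2}{\lambda-\mu}\,.
\end{equation}

\begin{thrm}[Lagrangian multiform]\label{thmLag}
The following systems are equivalent:
\begin{enumerate}
\item[(a)] the multiform Euler-Lagrange equations $\delta d\Lag=0$;
\item[(b)] the AKNS hierarchy \eqref{AKNS};
\item[(c)] the zero curvature equations $F_{jk}=0$, $j,k\ge0$.
\end{enumerate}
They imply the closure relation $d\Lag=0$.
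\end{thrm}

\begin{proof}
\emph{First variation.} Because $\Tr Q^2$ is constant, the last term of \eqref{defLag} equals $-\Tr Q(\mu)\frac{Q(\lambda)-Q(\mu)}{\lambda-\mu}$, and $\pair{z^jQ}{z^kQ}=0$. By \eqref{gen}, the coefficients of this term are $\pair{N_j}{z^kQ}=-H_{jk}$. So
\begin{equation}\label{Ljk}
L_{jk}=\tp_j\ip\theta_k-\tp_k\ip\theta_j-H_{jk}\,.
\end{equation}
Cartan's formula $\delta(\tp_j\ip\theta_k)=\partial_j\theta_k-\tp_j\ip\omega_k$ and Lemma \ref{key} now give
\begin{equation}\label{var}
\delta L_{jk}=\partial_j\theta_k-\partial_k\theta_j-R_{jk}\,,\qquad
R_{jk}:=\tp_j\ip\omega_k-\tp_k\ip\omega_j+\delta H_{jk}=\pair{\eta}{F_{jk}}\,.
\end{equation}

\emph{Equivalence.} The coefficients of $d\Lag$ are $M_{jkl}=\partial_jL_{kl}+\partial_kL_{lj}+\partial_lL_{jk}$, with $j,k,l$ distinct. By \eqref{var},
\[
\delta M_{jkl}=-\partial_jR_{kl}-\partial_kR_{lj}-\partial_lR_{jk}\,.
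\]
Each $R_{jk}$ is a combination of the $\delta u$, where $u$ runs over the undifferentiated fields $e_m,f_m$. The coefficient of $\delta(\partial_lu)$ in $\delta M_{jkl}$ is therefore minus that of $\delta u$ in $R_{jk}$. Hence (a) is equivalent to the vanishing of all the $R_{jk}$.

Now (b) implies (c) by \eqref{FE}, and (c) implies $R_{jk}=0$ by \eqref{var}. Suppose finally that all $R_{jk}$ vanish. The vector fields $v_j=\tp_j-\xi_{N_j}$ satisfy $v_jQ=E_j$, so \eqref{FE} and \eqref{key1} give
\[
R_{jk}=v_j\ip\omega_k-v_k\ip\omega_j\,.
\]
Take $k=j+m$ with $m\ge1$. By \eqref{darboux}, the coefficients of $\delta e_{j+1}$ and $\delta f_{j+1}$ on the right are $v_j(f_m)$ and $-v_j(e_m)$. These vanish for all $m$, so $E_j=v_jQ=0$, which is (b).

\emph{Closure.} Give $e_m,f_m$ weight $m$ and $\partial_k$ weight $k$. The coefficients of $z^{-m}$ in $\phi^{\pm1}$ and $Q$ are homogeneous of weight $m$. So $L_{jk}$ has weight $j+k+1$, and $M_{jkl}$ has weight $j+k+l+1$. Euler's identity reads
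\[
(j+k+l+1)\,M_{jkl}=\sum_w \operatorname{wt}(w)\,w\,\parder{M_{jkl}}{w}\,,
\]
where $w$ runs over the fields and their derivatives. The partial derivatives on the right are the coefficients of $\delta M_{jkl}$, and they vanish by (a).
\end{proof}

\subsection{Symplectic and Hamiltonian multiforms}

In \cite{CS2}, one chooses $\Omega^{(1)}=\sum_k\omega^{(1)}_k\wedge dx^k$ so that $\delta\Lag+d\Omega^{(1)}=0$ is equivalent to $\delta d\Lag=0$. The symplectic multiform is then $\Omega=\delta\Omega^{(1)}$, and the Hamiltonian multiform $\Ham$ has coefficients $\tp_j\ip\omega^{(1)}_k-\tp_k\ip\omega^{(1)}_j-L_{jk}$. With $\omega^{(1)}_k=\theta_k$, formula \eqref{var} says that $\delta\Lag+d\Omega^{(1)}=-\sum_{j<k}R_{jk}\wedge dx^j\wedge dx^k$. Together with \eqref{Ljk} and the proof above, this identifies both objects with those of \cite{CS3}.

\begin{crll}\label{corOmega}
The symplectic and Hamiltonian multiforms of $\Lag$ are
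\[
\Omega=\sum_k\omega_k\wedge dx^k\,,\qquad \Ham=\sum_{j<k}H_{jk}\,dx^j\wedge dx^k\,.
\]
The equations $\delta H_{jk}=\tp_k\ip\omega_j-\tp_j\ip\omega_k$, that is $R_{jk}=0$, are equivalent to \eqref{AKNS}.
\end{crll}

\section{Classical $r$-matrix structure}\label{secR}

\subsection{The multi-time Poisson bracket}

Following \cite{CS2}, a horizontal $p$-form $G$ is \emph{Hamiltonian} if $\xi_G\ip\Omega=\delta G$ for some $\xi_G$. This $\xi_G$ is a vertical vector field when $p=1$ and a bivector field when $p=0$. The multi-time Poisson bracket of Hamiltonian forms is $\cpb G{G'}=(-1)^p\,\xi_G\ip\delta G'$.

For a $1$-form $G=\sum_kG_k\,dx^k$, the condition is that $\xi_G\ip\omega_k=\delta G_k$ for all $k$. Comparing the coefficients of $\delta e_1$ and $\delta f_1$ in \eqref{darboux} shows that, on the undifferentiated fields, $\xi_G$ must be
\begin{equation}\label{xiG}
\xi_G=\sum_{k\ge1}\Big(\parder{G_k}{e_1}\,\partial_{f_k}-\parder{G_k}{f_1}\,\partial_{e_k}\Big)\,.
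\end{equation}

\subsection{The bracket of the Lax form}

The Lax form is $W(\lambda)=\sum_{k\ge0}Q^{(k)}(\lambda)\,dx^k$. We write $W_1=W\otimes\mathbb I$ and $W_2=\mathbb I\otimes W$, and $\cpb{W_1(\lambda)}{W_2(\mu)}$ denotes the tensor formed by the brackets of the entries. Let $P_{12}$ be the permutation operator on $\C^2\otimes\C^2$.

\begin{thrm}[$r$-matrix structure]\label{thmR}
The Lax form is Hamiltonian, with vector field \eqref{xiG} for $G_k=Q^{(k)}(\lambda)$, and
\begin{equation}\label{rmat}
\cpb{W_1(\lambda)}{W_2(\mu)}=[r_{12}(\lambda-\mu),W_1(\lambda)+W_2(\mu)]\,,\qquad r_{12}(\lambda)=-\frac{P_{12}}{\lambda}\,.
\end{equation}
\end{thrm}

\begin{proof}
For $Y\in\cL_-$ independent of the fields, put $W[Y]=\sum_k\pair{Y}{Q^{(k)}}\,dx^k$. By \eqref{key1}, $W[Y]$ is Hamiltonian with vector field $\xi_Y$. For a second such element $Z$,
\begin{equation}\label{moment}
\cpb{W[Y]}{W[Z]}=-\sum_k\pair{Z}{[z^kQ,Y]}\,dx^k=-W\big[[Y,Z]\big]\,.
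\end{equation}
Let $S,T$ be constant matrices and $\lambda\neq\mu$ complex numbers. Take $Y=S/(z-\lambda)$ and $Z=T/(z-\mu)$, expanded in powers of $z^{-1}$. Then $W[Y]=\Tr SW(\lambda)$, so every entry of $W(\lambda)$ is Hamiltonian. Moreover
\[
[Y,Z]=\frac{[S,T]}{\lambda-\mu}\Big(\frac1{z-\lambda}-\frac1{z-\mu}\Big)\,,
\]
so \eqref{moment} becomes
\[
\cpb{\Tr SW(\lambda)}{\Tr TW(\mu)}=-\frac{\Tr\big([S,T]\,(W(\lambda)-W(\mu))\big)}{\lambda-\mu}\,.
\]
This is the trace of \eqref{rmat} against the arbitrary tensor $S\otimes T$. Indeed, for any matrices $B,C$,
\[
\Tr\big((S\otimes T)[P_{12},B_1+C_2]\big)=\Tr\big([B,S]T+S[C,T]\big)=\Tr\big([S,T](B-C)\big)\,.\qedhere
\]
\end{proof}

\section{Hamiltonian form of the hierarchy}\label{secHam}

\subsection{Zero curvature equations}

Every polynomial $H$ in the $e_m,f_m$ is a Hamiltonian $0$-form. Indeed, let $\partial_{x^k}$ be dual to $dx^k$, so that $\partial_{x^k}\ip\Omega=\omega_k$, and use the convention $(\xi\wedge\xi')\ip\Omega=\xi\ip(\xi'\ip\Omega)$. By \eqref{darboux}, we can take
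\[
\xi_H=\sum_{k\ge1}\Big(\parder H{e_k}\,\partial_{f_1}-\parder H{f_k}\,\partial_{e_1}\Big)\wedge\partial_{x^k}\,.
\]
Contraction with a bivector commutes with contraction with a vector. So for any Hamiltonian $1$-form $G$,
\begin{equation}\label{HG}
\cpb HG=\xi_H\ip(\xi_G\ip\Omega)=\xi_G\ip(\xi_H\ip\Omega)=\xi_GH\,.
\end{equation}

\begin{thrm}[Multiform Hamilton equations]\label{thmHam}
The identity $\cpb{H_{jk}}{W(\lambda)}=[Q^{(j)}(\lambda),Q^{(k)}(\lambda)]$ holds without use of the equations of motion. Consequently, the equations
\[
dW(\lambda)=\sum_{j<k}\cpb{H_{jk}}{W(\lambda)}\,dx^j\wedge dx^k
\]
are equivalent to the full set of zero curvature equations $F_{jk}=0$.
\end{thrm}

\begin{proof}
For $Y=S/(z-\lambda)$, equations \eqref{HG} and \eqref{key2} give
\[
\cpb{H_{jk}}{\Tr SW(\lambda)}=\xi_YH_{jk}=\Tr\big(S\,[Q^{(j)}(\lambda),Q^{(k)}(\lambda)]\big)\,.
\]
This proves the identity, as $S$ is arbitrary. The coefficient of $dx^j\wedge dx^k$ in $dW$ is $\partial_jQ^{(k)}-\partial_kQ^{(j)}$, so the equivalence follows.
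\end{proof}

\subsection{Conservation laws}

A conservation law is a Hamiltonian $1$-form that is closed on the equations of motion. The results of \cite{CS2,CS3} on these forms follow in the same way.

\begin{prp}
A Hamiltonian $1$-form $G$ is a conservation law if and only if all the brackets $\cpb{H_{jk}}G$ vanish on the equations of motion. In particular, $A=\sum_ka_{k+1}\,dx^k$ is a conservation law, where $a_m$ is the coefficient of $z^{-m}$ in $a$.
\end{prp}

\begin{proof}
Contracting $R_{jk}=0$ with $\xi_G$ gives $\partial_jG_k-\partial_kG_j=\cpb{H_{jk}}G$, which proves the criterion. Since $a=ef-i$, formula \eqref{darboux} shows that $A$ is Hamiltonian with $\xi_A=\sum_m(f_m\partial_{f_m}-e_m\partial_{e_m})$. By \eqref{Qef}, $\xi_AQ=\frac12[Q,\sigma_3]$. This is a conjugation independent of $z$, so it annihilates $H_{jk}=\sum_{m=0}^j\Tr Q_mQ_{j+k+1-m}$.
\end{proof}

\section{The first nonlinear flow}\label{secEx}

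As a check on signs, take $(j,k)=(1,2)$. The coefficient of $z^{-4}$ in $\Tr Q^2=-2$ gives $H_{12}=-\frac12\Tr Q_2^2=-2ie_2f_2-e_1^2f_1^2$. The four coefficients of $R_{12}=0$ are then
\[
\partial_1e_1=-2ie_2\,,\quad \partial_1f_1=2if_2\,,\quad \partial_2e_1-\partial_1e_2=2e_1^2f_1\,,\quad \partial_1f_2-\partial_2f_1=2e_1f_1^2\,.
\]
With $q=\sqrt{2i}\,e_1$ and $r=\sqrt{2i}\,f_1$, eliminating $e_2$ and $f_2$ leaves the nonlinear Schr\"odinger system
\[
\partial_2q=\tfrac i2\,\partial_1^2q-iq^2r\,,\qquad \partial_2r=-\tfrac i2\,\partial_1^2r+iqr^2\,.
\]

\section{Conclusions}\label{secEnd}

The three theorems of \cite{CS3} come from applying Lemma \ref{key} to two kinds of vector field. The time derivatives give the variational statement. The conjugations by $S/(z-\lambda)$ give the $r$-matrix structure and the Hamilton equations. A single vector field $\xi_Y$ serves all the $\omega_k$, so there is no need to classify the Hamiltonian $1$-forms or to split the bracket into single-time brackets.

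The proof of closure relies on the scaling symmetry of the AKNS hierarchy. We make no claim that it extends to all the hierarchies of \cite{CSV2}, where such a symmetry may be absent.

\appendix

\section{The coordinates $e_m$ and $f_m$}\label{appEF}

Since $s^2+ef=2i$, we have $\det\phi=1$ and $\phi^{-1}=\frac1{\sqrt{2i}}\left(\begin{smallmatrix}s&-e\\f&s\end{smallmatrix}\right)$. Multiplying out \eqref{defQ} gives
\begin{equation}\label{Qef}
a=ef-i\,,\qquad b=es\,,\qquad c=fs\,.
\end{equation}
As $s=\sqrt{2i}+O(z^{-2})$, the differences $b_m-\sqrt{2i}\,e_m$ and $c_m-\sqrt{2i}\,f_m$ are polynomials in the $e_n,f_n$ with $n<m$. So the change of coordinates from $(e_m,f_m)$ to $(b_m,c_m)$ is triangular and has a polynomial inverse.

The diagonal entries of $2i\,\phi^{-1}\delta\phi$ are $s\,\delta s+e\,\delta f$ and $s\,\delta s+f\,\delta e$. Hence
\[
\Tr(Q_0\phi^{-1}\delta\phi)=\tfrac12(f\,\delta e-e\,\delta f)\,.
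\]
Applying $\delta$ gives $\delta f\wedge\delta e$, whose coefficient of $z^{-k-1}$ is $\omega_k=\sum_{m=1}^k\delta f_m\wedge\delta e_{k+1-m}$.

\end{document}
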